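# Logarithmic bound on quantum diffusion in a degenerate system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Long-time spreading is studied for a charged particle in a magnetic field and a monochromatic wave at exact cyclotron resonance. No resonance approximation is made. We prove that, for every wave amplitude $\epsilon>0$ and every effective Planck constant, all moments of the Landau number grow at most as a power of $\log t$. The cause is a second-order term which shifts the saddle points of the distant separatrices by a fixed multiple of their quantum width. It limits the transmission probability of these separatrices to $1/\cosh^2(\pi\epsilon/4)$ and adds a phase which drifts logarithmically with the radius. Together the two effects create an infinite sequence of nearly impenetrable barriers in Hilbert space.

## I. Introduction

A resonantly driven harmonic oscillator is degenerate: its frequency does not depend on the action. When the drive is a monochromatic wave, the averaged Hamiltonian has an infinite net of separatrices, the skeleton of the stochastic web [1]. The model describes an electron at acoustic cyclotron resonance and also a trapped ion in two laser beams [2]. The basic quantum question is how far a wave packet can travel along this net.

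Demikhovskii and Kamenev [3] asked whether the spreading is limited. They showed that, in the resonance approximation, the boundaries between cells act as barriers which close for special parameters. Demikhovskii, Kamenev and Luna-Acosta [4] then found numerically a purely quantum diffusion via the separatrices, carried by a few delocalized quasienergy (QE) states. They observed that nonresonant terms suppress it at moderate amplitudes and that it recovers at large ones. They attributed the suppression to an effectively random perturbation. Their computations involve about 400 Landau levels and leave the long-time behavior open.

The rigorous theory of driven oscillators does not cover this case. Reducibility theorems [5] and $t^\varepsilon$ bounds [6] require a nonresonant frequency. At resonance, bounded periodic perturbations can cause power-law energy growth, and generically do so in a natural pseudodifferential class [7]. Logarithmic bounds are known on the torus [8], where the level spacings grow. For the present model, the general estimates known to us (see [9]) give only a power of $t$.

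In this work we treat the exact Hamiltonian

$$H(t)=N+\epsilon\cos[\eta(a+a^\dagger)-t],\qquad N=a^\dagger a,\quad \eta^2=h/2. \tag{1}$$

Here $h$ is the effective Planck constant and $\epsilon$ is the amplitude called $V_0$ in [4]. Let $U(t)$ be the propagator.

**Theorem.** *There is an absolute constant $A$ such that, for every $h>0$ and $\epsilon>0$, there are $c,C>0$ with*

$$\big\|\mathbf 1_{N>\ell^A}\,U(t)\,\mathbf 1_{N\le \ell}\big\|\le C(1+t)^2e^{-c\ell}\qquad(t\ge0,\ \ell=1,2,\dots). \tag{2}$$

*Consequently, if all moments of $N$ are finite in the initial state, then for every $s>0$*

$$\langle\psi(t),N^s\psi(t)\rangle\le C_s[\log(2+t)]^{As}. \tag{3}$$

No parameter values are excluded, and $\epsilon$ may be arbitrarily small or large.

Several ingredients come from earlier work. Second-order averaging has been applied to the classical problem [10]. Scattering at saddles and networks of saddles are familiar from the quantum Hall effect [11]. The phase average in Sec. III is Herman's subharmonicity argument [12]. Deducing transport bounds from a single good box follows [13].

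In Sec. II the evolution at large $N$ is reduced to a three-term recurrence. In Sec. III this recurrence is solved across the separatrices and the barriers are constructed. The theorem is proved in Sec. IV and discussed in Sec. V. The constants $c,C$ depend only on $h,\epsilon$ and may change from line to line.

## II. The evolution operator

### A. Matrix elements

We pass to the interaction picture and multiply $|n\rangle$ by $i^n$. Neither change affects the theorem. With $D(\zeta)=e^{\zeta a^\dagger-\bar\zeta a}$,

$$i\dot\psi=\epsilon V(t)\psi,\qquad V(t)=\tfrac12\sum_{\sigma=\pm1}e^{-i\sigma t}D(\sigma\eta e^{it})=\sum_mV_me^{imt}, \tag{4}$$

$$[D(\zeta),D(\zeta')]=2i\sin(\operatorname{Im}\zeta\bar\zeta')\,D(\zeta+\zeta'). \tag{5}$$

The mode $V_m$ occupies the diagonals $m\pm1$. Up to factors $\pm\frac12$, its entries are among the numbers

$$d_m(n,\eta)=\langle n+m|D(\eta)|n\rangle=e^{-\eta^2/2}\eta^m\sqrt{\tfrac{n!}{(n+m)!}}\,L_n^{(m)}(\eta^2),\qquad m\ge0.$$

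Put $\nu=n+(m+1)/2$ and $R=2\eta\sqrt\nu$. In Cauchy's formula for the Laguerre generating function, move the contour to the singularity $z=1$ and set $z=e^{-s}$, $s=\eta\nu^{-1/2}e^{i\phi}$. This gives

$$d_m=\sqrt{\frac{\nu^mn!}{(n+m)!}}\int_0^{2\pi}\frac{d\phi}{2\pi}\,e^{i(R\sin\phi-m\phi)}\Big(\frac{s}{2\sinh(s/2)}\Big)^{m+1}e^{\eta^2[1/s-\frac12\coth(s/2)]}. \tag{6}$$

For $m\le\eta\sqrt n$ the prefactor is $1+O(m^3/n^2)$. The product of the last two factors is $1-\eta^2s/12+O((m+1)s^2)$. Van der Corput's lemma then gives the first of the bounds

$$|d_m(n,\eta)|\le Cn^{-1/4},\qquad |d_m(n+1,\eta)-d_m(n,\eta)|\le Cn^{-3/4}\qquad(m\le\eta\sqrt n). \tag{7}$$

The second follows from the first and $[a,D(\eta)]=\eta D(\eta)$, which reads

$$\sqrt{n+m+1}\,d_m(n+1,\eta)-\sqrt{n+1}\,d_m(n,\eta)=\eta\langle n+m|D(\eta)|n+1\rangle .$$

For fixed $m$, uniformly for bounded $\eta$, Eq. (6) also gives

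$$d_m=J_m(R)-\frac{\eta^3}{12\sqrt\nu}J_{m-1}(R)+O(n^{-1}). \tag{8}$$

Inserting Hankel's expansions, we obtain

$$d_1(n,\eta)=\sqrt{\frac2{\pi\rho}}\,\sin\vartheta+O(n^{-1}),\qquad \rho(n)^2=2h(n+1)+\frac34-\frac{h^2}{12},\qquad\vartheta=\rho-\frac\pi4. \tag{9}$$

The $j$th quantum separatrix lies at $\vartheta=\pi j$, that is, at

$$x_j=\frac{\pi^2}{2h}\Big(j+\frac14\Big)^2-1-\frac3{8h}+\frac h{24}. \tag{10}$$

### B. Weighted norms

A *weight* is a bounded function $w(n)\ge0$ with $|w(n)-w(n')|\le L|\sqrt n-\sqrt{n'}|$, where $L$ depends only on $h,\epsilon$. We write $\|\psi\|_w=\|e^w\psi\|$ and use the same symbol for the induced operator norm.

The Hermitian part of $e^w(\zeta a^\dagger-\bar\zeta a)e^{-w}$ has norm at most $C|\zeta|$, so $\|D(\zeta)\|_w\le e^{C|\zeta|}$. Together with (5), this gives

$$\|V(t)\|_w\le C,\qquad\|[V(t),V(t')]\|_w\le C|t-t'|,\qquad\|U(t)\|_w\le C\quad(0\le t\le2\pi). \tag{11}$$

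Now fix large $r$ and $\ell\le r^{1/80}$. Call the set $r\le\rho(n)\le r+\pi\ell$ the *window*, and let $w$ vanish outside it. We write $E=\mathcal O(\theta)$ if

$$\|E\phi\|_w\le C\theta\|\phi\|_w+r^C\|\phi\|\quad\text{for all }\phi .$$

This property survives multiplication by operators bounded in both norms. An operator of norm at most $r^C$ whose rows vanish in the window is $\mathcal O(0)$. Hence a matrix of fixed bandwidth, with entries at most $r^C$, is $\mathcal O(\theta)$ if its entries in the rows of the window are $O(\theta)$.

### C. Elimination of the nonresonant terms

We first remove the high frequencies. Let $M=r^{5/6}$. Let $\chi$ be smooth and even, equal to 1 on $[-1,1]$ and supported in $[-2,2]$. Define

$$V^{\rm low}=\sum_m\chi(m/M)V_me^{imt},\qquad K=\sum_{m\neq0}\frac{1-\chi(m/M)}{im}V_me^{imt}.$$

Then $\dot K=V-V^{\rm low}$. The operators $K$ and $V^{\rm low}$ are convolutions of $V$ with kernels $k_1(Mu)$ and $Mk_2(Mu)$, where $k_1,k_2$ are bounded and rapidly decreasing. By (11), $\|K\|_w\le C/M$, and both $[K,V]$ and $[K,\dot K]$ have weighted norm $O(M^{-2})$. The substitution $\psi=e^{-i\epsilon K}\psi'$ therefore gives the Hamiltonian

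$$\epsilon e^{i\epsilon K}Ve^{-i\epsilon K}-\epsilon\int_0^1e^{is\epsilon K}\dot Ke^{-is\epsilon K}ds=\epsilon V^{\rm low}+\mathcal O(M^{-2}).$$

Let $\Pi$ project on $r/2\le\rho(n)\le2r$, and put $V^\sharp=\Pi V^{\rm low}\Pi$. Then $V^{\rm low}-V^\sharp=\mathcal O(0)$. By (7), every Fourier mode of $V^\sharp$ has norm $O(r^{-1/2})$, with or without the weight.

Denote the time average by $\langle\cdot\rangle$. Starting from $W_0=1$, define $Z_k$ and the zero-mean periodic operators $W_k$ by

$$Z_k=\langle V^\sharp W_{k-1}\rangle,\qquad i\dot W_k=V^\sharp W_{k-1}-\sum_{l=1}^kW_{k-l}Z_l. \tag{12}$$

Each $W_k$ is a trigonometric polynomial of degree at most $2kM$, so dividing by the frequency and summing costs a factor $\log r$. By induction, both the norm of $Z_k$ and the sum of the norms of the modes of $W_k$ are $O((r^{-1/2}\log r)^k)$.

Set $W=\sum_{k=0}^4\epsilon^kW_k$ and $Z=\sum_{k=1}^4\epsilon^kZ_k$. Then $i\dot W-\epsilon V^\sharp W+WZ=O(r^{-2}\log^4r)$. The periodic substitution $\psi=e^{-i\epsilon K}W\phi$, which is close to the identity in both norms, thus yields

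$$i\dot\phi=[Z+\mathcal O(r^{-8/5})]\phi,\qquad\|Z\|_w\le Cr^{-1/2}. \tag{13}$$

The term $Z_4$ is within the error, and so is $Z_3$. To see the latter, integrate by parts in (12) and use $[Y,[Y,\dot Y]]=\frac d{dt}Y^3-3Y\dot YY$:

$$Z_3=\tfrac i3\langle[W_1,[W_1,\dot W_1]]\rangle+\langle W_1[W_1,Z_1]\rangle .$$

Near the window each mode of $V^\sharp$ is a sum of two weighted shifts of length $O(M)$. By (7), the commutator of two modes has entries $O(r^{-1/2}\cdot Mr^{-3/2})$. The matrix $Z_3$ has bandwidth 3. Summing over two frequencies, we get $Z_3=\mathcal O(Mr^{-5/2}\log^2r)=\mathcal O(r^{-8/5})$.

### D. The second-order term

In the rows of the window, $Z_1$ is the resonance approximation: a symmetric matrix with entries $(Z_1)_{n+1,n}=d_1/2$. In the same rows,

$$Z_2=\sum_{m>0}\chi(m/M)^2\,[V_m,V_{-m}]/m .$$

Removing the cutoff costs $O(M^{-2})$, by the convolution argument used for $K$. Up to this error,

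$$Z_2=\frac1{2\pi i}\int_0^\pi(\pi-u)\,\big\langle[V(t+\tfrac u2),V(t-\tfrac u2)]\big\rangle\,du .$$

By (5), this is a real symmetric matrix on the diagonals $0,\pm2$, with

$$(Z_2)_{n+2,n}=\frac1{4\pi}\int_0^\pi(\pi-u)\sin(\eta^2\sin u)\,d_2(n,2\eta\cos\tfrac u2)\,du,$$

$$(Z_2)_{nn}=-\frac1{2\pi}\int_0^\pi(\pi-u)\sin(\eta^2\sin u)\cos u\;d_0(n,2\eta\sin\tfrac u2)\,du .$$

Take $v=\cos(u/2)$ in the first integral and $v=\sin(u/2)$ in the second. Both become $\int_0^1f_m(v)d_m(n,2\eta v)\,dv$, where

$$f_2=G(v)\arcsin v,\qquad f_0=-2G(v)(1-2v^2)\arccos v,\qquad G(v)=\frac{\sin(2\eta^2v\sqrt{1-v^2})}{\pi\sqrt{1-v^2}} .$$

The function $G$ is smooth. Also $f_m(0)=f_0(1)=0$, $f_2(1)=\eta^2$, and $|f_m''|\le C(1-v)^{-3/2}$.

Now insert (8). Its last two terms contribute $O(r^{-2})$, the middle one after an integration by parts. For the first term let $I(x)=-\int_x^\infty J_m$. Both $I$ and its decaying primitive are $O((1+x)^{-1/2})$, and

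$$\int_0^1f_mJ_m(2Rv)\,dv=\frac{f_m(1)I(2R)}{2R}-\frac1{2R}\int_0^1f_m'\,I(2Rv)\,dv .$$

The last integral is $O(1/r)$: estimate it directly for $v>1-1/r$, and integrate by parts once more on the rest. For $m=2$ we have $I(x)=\sqrt{2/\pi x}\,\sin(x-5\pi/4)+O(x^{-3/2})$. Therefore

$$(Z_2)_{n+2,n}=-\frac h{4\rho}\,\frac{\cos2\vartheta+\sin2\vartheta}{\sqrt{2\pi\rho}}+O(r^{-2}),\qquad(Z_2)_{nn}=O(r^{-2}). \tag{14}$$

### E. Reduction to a three-term recurrence

Put

$$\kappa=\epsilon/4,\qquad\delta=h/r .$$

Near the window, $\vartheta'(n)=\delta[1+O(\ell/r)]$. Let $(S\phi)_n=\phi_{n+1}$, $X=S+S^{-1}$ and $Q=S-S^{-1}$. Let $\mathsf s,\mathsf c$ be the diagonal matrices $\sin\vartheta,\cos\vartheta$, and let $P=\mathsf sS+S^{-1}\mathsf s$. All these matrices are truncated to the range of $\Pi$. Equations (9) and (14) give

$$\epsilon^{-1}\sqrt{2\pi\rho(N)}\,\Pi Z=\hat Z+\mathcal O(r^{-11/10}),\qquad\hat Z=P-\kappa\delta[1+2\mathsf s(\mathsf c-\mathsf s)](X^2-2). \tag{15}$$

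The following identities hold up to $\mathcal O(r^{-3/2})$. For a trigonometric polynomial $f(\vartheta)$, we have $[X,f]=\delta f'Q$ and $[Q,f]=\delta f'X$. Also $Q^2=X^2-4$. With $g=-\kappa\mathsf cQ$, it follows that $[P,g]=\kappa\delta(X^2-4\mathsf s^2)$.

The commutators $[[P,g],g]$ and $[\hat Z-P,g]$ are within this error. Taylor's formula therefore gives

$$e^{-g}\hat Ze^g=[1-2\kappa\delta(\mathsf c-\mathsf s)X]\,\mathcal J+\mathcal O(r^{-3/2}), \tag{16}$$

where

$$(\mathcal J\psi)_n=\sin\vartheta(n)\,\psi_{n+1}+\sin\vartheta(n-1)\,\psi_{n-1}+2\kappa\delta\,b(\vartheta(n))\,\psi_n,$$

$$b(\vartheta)=1+\sin2\vartheta-4\sin^2\vartheta .$$

At a separatrix the hopping vanishes with slope $\pm\delta$, while the diagonal term equals $2\kappa\delta$. Their ratio does not decrease with $r$. This is why the nonresonant terms matter for every $\epsilon>0$.

## III. The separatrix quasienergy states

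### A. Passage through a separatrix

Near $x=x_j$ we multiply $\psi_n$ by $(-1)^{jn}$. To leading order, $\mathcal J\psi=0$ becomes

$$(n-x)\psi_{n+1}+(n-1-x)\psi_{n-1}+2\kappa\psi_n=0. \tag{17}$$

Let $n_*$ be an integer nearest to $x$. A solution is determined by $\psi_{n_*}$ and $\psi_{n_*+1}$. It is found by solving outward, which never requires division by the small coefficient $n_*-x$.

Put $y=n-x-\frac12$. An integration by parts shows that $F_\kappa(y)$ and $(-1)^nF_{-\kappa}(y)$ are real solutions, where

$$F_\kappa(y)=\int_{-\pi/2}^{\pi/2}(\cos\theta)^{-1/2}\,[\tan(\tfrac\theta2+\tfrac\pi4)]^{i\kappa}\,e^{iy\theta}d\theta .$$

As $y\to\pm\infty$, the two endpoints give

$$F_\kappa=2|\Gamma(\tfrac12-i\kappa)|\,e^{\mp\pi\kappa/2}|y|^{-1/2}\cos(\Theta\mp\tfrac\pi4)+O(|y|^{-3/2}),$$

with $\Theta=\frac\pi2y+\kappa\log|2y|+\gamma_0$ and $\gamma_0=\arg\Gamma(\frac12-i\kappa)$. Hence a real combination of the two solutions behaves as

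$$\psi_n=|y|^{-1/2}\operatorname{Re}\big[z^\pm e^{i(\Theta\mp\pi/4)}\big]+O(|y|^{-3/2}), \tag{18}$$

$$z^-=\alpha_1+\alpha_2e^{i\pi x},\qquad z^+=e^{-\pi\kappa}\alpha_1-e^{\pi\kappa}\alpha_2e^{i\pi x},\qquad\alpha_1,\alpha_2\in\mathbb R. \tag{19}$$

Since $e^{\pi\kappa}z^-+z^+=2\alpha_1\cosh\pi\kappa$, the two solutions are independent for every $x$. By compactness in $x$ modulo 2, the quantities

$$|\alpha_1|+|\alpha_2|,\qquad|z^-|+|z^+|,\qquad|\psi_{n_*}|+|\psi_{n_*+1}|$$

are uniformly comparable. The error in (18) is proportional to them.

For noninteger $x$, Eq. (19) defines a real-linear map $z^+=B(x)z^-$. Solving for it gives

$$\overline{B(x)z}=pz+q\bar z,\qquad p=\cosh(\pi\kappa)(1+i\cot\pi x),\qquad|p|^2-|q|^2=1 .$$

The transmission probability of a distant separatrix is therefore

$$\frac1{|p|^2}=\frac{\sin^2\pi x_j}{\cosh^2(\pi\epsilon/4)}. \tag{20}$$

The zeros of the numerator correspond to the closed barriers of [3].

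### B. Passage through a cell

For a separatrix in the window, let $I_j$ be the set $|\vartheta(n)-\pi j|\le3\pi/4$. On $I_j$ we keep the sign change $(-1)^{jn}$ and put $\tau=\vartheta(n-\frac12)-\pi j$. Then $|\sin\tau|$ is comparable to $\delta|y|$.

The second derivative of $\log|\sin\tau|$ in $n$ is $O(y^{-2})$. So, for $|y|$ above a constant, the substitution $\psi_n=|\delta/\sin\tau|^{1/2}\xi_n$ turns $\mathcal J\psi=0$ into

$$\xi_{n+1}+\xi_{n-1}+2\kappa\delta\,\frac{b(\tau)}{\sin\tau}\,\xi_n=0,$$

up to errors $O(y^{-2})$ in the coefficients. Define

$$\Theta_j(n)=\frac\pi2y+\kappa\Big[\log\Big|\frac4\delta\tan\frac\tau2\Big|+2\sin\tau+4\cos\tau-4\Big]+\gamma_0 .$$

The bracket is a primitive of $b(\tau)/\sin\tau$. Thus $e^{\pm i\Theta_j}$ solve the recurrence with the summable residual $O(y^{-2}+\ell/(r|y|))$, and their Wronskian is bounded away from zero. Variation of constants gives two facts.

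(i) The amplitude $\xi$ propagates boundedly. Hence, if $\mathcal J\psi=f$ is solved outward from zero data at $n_*,n_*+1$, a unit source at $y'$ produces a response at most $Cr(1+|y|)^{-1/2}(1+|y'|)^{-1/2}$.

(ii) On each side of the separatrix, for $|y|\ge r^{1/2}$, a real homogeneous solution has the form $\xi_n=\operatorname{Re}(ze^{i\Theta_j})+O(r^{-1/2}|z|)$ with constant $z$.

Now let $\psi$ be an arbitrary real sequence. Let $\psi^0$ solve (17) and let $\psi^1$ solve $\mathcal J\psi^1=0$ on $I_j$, both with the same values as $\psi$ at $n_*,n_*+1$. Denote the amplitudes of $\psi^0$ by $z_j^\pm$, and put

$$\mathsf z_j=|z_j^-|+|z_j^+|\le C\|\psi\|,\qquad f_j=r\log r\,\|\mathcal J\psi\|_{\ell^2(I_j)} .$$

For $|y|\le r^{1/2}$, the coefficients of $\delta^{-1}\mathcal J$ differ from those of (17) by $O(\ell(1+|y|)/r)$. By (i), in this range

$$|\psi^1_n-\psi^0_n|\le C\ell r^{-1/2}(1+|y|)^{-1/2}\mathsf z_j .$$

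At $|y|\approx r^{1/2}$ we have $\Theta_j-\Theta=O(r^{-1/2})$. Matching (18) with (ii) gives, for $|y|\ge r^{1/2}$,

$$\psi^1_n=|\delta/\sin\tau|^{1/2}\Big(\operatorname{Re}\big[z_j^\pm e^{i(\Theta_j\mp\pi/4)}\big]+O(\ell r^{-1/2}\mathsf z_j)\Big). \tag{21}$$

By (i) and Cauchy–Schwarz, $|\psi_n-\psi^1_n|\le Cf_j(\log r)^{-1/2}(1+|y|)^{-1/2}$. Therefore

$$\|\psi\|_{\ell^2(I_j)}\le C\big(\sqrt{\log r}\;\mathsf z_j+f_j\big). \tag{22}$$

Finally, compare (21) for $j$ and $j+1$ at two neighboring levels in the middle of the cell. The two sign conventions differ by $(-1)^n$, and the two values of $\tau$ differ by $\pi$. The combination $\Phi_j=\pi n-\Theta_j-\Theta_{j+1}$ is independent of $n$:

$$\Phi_j=\frac\pi2(x_j+x_{j+1})+\varphi(r),\qquad\varphi(r)=\frac\pi2+8\kappa-2\gamma_0-2\kappa\log\frac{4r}h. \tag{23}$$

The comparison yields

$$\big|z_{j+1}^--e^{i\Phi_j}\overline{z_j^+}\big|\le C\ell r^{-1/2}(\mathsf z_j+\mathsf z_{j+1})+C(f_j+f_{j+1}). \tag{24}$$

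### C. A chain of separatrices

We now treat $\varphi$ as a free parameter. Given nonintegers $x'_0,\dots,x'_\ell$, define the area-preserving maps

$$T_kz=e^{i\varphi}e^{i\pi(x_k'+x_{k+1}')/2}\,\overline{B(x_k')z}=e^{i\varphi}(p_kz+q_k\bar z).$$

By (20), $\log|p_k|\ge\gamma:=\log\cosh\pi\kappa>0$.

**Lemma.** *If $\ell$ is large, depending only on $\kappa$, there are a phase $\varphi$ and numbers $w_k\ge0$ such that*

$$w_0=w_\ell=0,\qquad|w_{k+1}-w_k|\le\gamma+1,\qquad\max_kw_k\ge\gamma\ell/5,$$

*and every sequence $z_0,\dots,z_\ell$, with $e_k=z_k-T_{k-1}z_{k-1}$, satisfies*

$$\max_ke^{w_k}|z_k|\le C\ell^6\Big(\max_ke^{w_k}|e_k|+|z_0|+|z_\ell|\Big). \tag{25}$$

*Proof.* Let $u_k,v_k$ solve $z_{k+1}=T_kz_k$. Take $v_\ell=1$, and let $u_0$ be a unit vector maximizing $|T_0u_0|$. The form $u\wedge v=\operatorname{Im}\bar u_kv_k$ does not depend on $k$.

*Growth.* As a function of $\varphi$, $u_\ell$ is a trigonometric polynomial whose highest coefficient has modulus at least $\prod|p_k|$. By Jensen's formula,

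$$Y=\log|u_\ell|-\sum_{k<\ell}\log|p_k|$$

has nonnegative mean. Since $\|T_k\|\le2|p_k|$, we also have $Y\le\ell\log2$. Hence

$$Y\ge-\gamma\ell/2 \tag{26}$$

for a fraction at least $\gamma/(\gamma+2\log2)$ of all phases.

*Absence of resonances.* Differentiating the recurrence gives

$$\partial_\varphi\arg u_k=\sum_{l=1}^k\frac{|u_l|^2}{|u_k|^2},\qquad\partial_\varphi\arg v_k=-\sum_{l>k}\frac{|v_l|^2}{|v_k|^2}.$$

Over a full turn of $\varphi$, these angles change by $2\pi k$ and $-2\pi(\ell-k)$, as is seen by deforming all $q_k$ to zero. So the first sum has mean $k$, and Markov's inequality applies to it. For $k\ge1$, the difference of the two angles has derivative at least 1 and total increase $2\pi\ell$. Consequently, outside a set of phases of measure $O(1/\ell)$,

$$|u_l|\le\ell^2|u_k|\quad(l\le k),\qquad|u\wedge v|\ge\ell^{-3}|u_k||v_k|\quad(k\ge1). \tag{27}$$

The case $l=0$ uses $|u_0|\le|u_1|$. Fix a phase satisfying (26) and (27).

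*The weight.* Let $\bar w_k=\max_{l\le k}\log|u_l|$ and $\Delta_k=\min(\bar w_{k+1}-\bar w_k,\gamma+1)$. Since $\bar w_{k+1}-\bar w_k\le\log(2|p_k|)$, we have

$$\Delta_k\ge\bar w_{k+1}-\bar w_k-\log|p_k|+\gamma .$$

By (26), $\sum\Delta_k\ge\gamma\ell/2$. The numbers $w_k=\min(\sum_{l<k}\Delta_l,\sum_{l\ge k}\Delta_l)$ then have the stated properties. Moreover $|w_k-w_l|\le|\bar w_k-\bar w_l|$, so (27) gives

$$|u_l|/|u_k|\le\ell^2e^{-|w_k-w_l|}\qquad(l\le k). \tag{28}$$

*The estimate.* Summing the increments of $u_k\wedge z_k$ and $v_k\wedge z_k$ gives

$$|u_k\wedge z_k|\le|z_0|+\sum_{l\le k}|u_l||e_l|,\qquad|v_k\wedge z_k|\le|z_\ell|+\sum_{l>k}|v_l||e_l| .$$

Insert these in $z_k=[(u_k\wedge z_k)v_k-(v_k\wedge z_k)u_k]/(u\wedge v)$. By (27), $|v_l|/|u\wedge v|\le\ell^3/|u_l|$ for $l\ge1$. With (28), every source at $l$ enters $z_k$ with a factor at most $\ell^5e^{-|w_k-w_l|}$. This proves (25). ∎

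### D. Position of the barrier

The phase in (23) is not free, but it drifts with $r$. We look for a place where it has the required value and a fixed pattern of separatrices recurs.

Apply the lemma with $x_k'=x_k$ from (10), adding $\ell^{-8}$ whenever $x_k$ is an integer. Let $\xi=\pi^2/8h$, and let $\|\cdot\|_{\mathbb Z}$ denote the distance to the nearest integer. Heilbronn's theorem [14] implies

$$\min_{1\le m\le\mathcal M}\|\theta m^2\|_{\mathbb Z}\le C\mathcal M^{-1/3},$$

uniformly in real $\theta$.

By Dirichlet's theorem, choose $m_1\le\ell^{800}$ with $\|\xi m_1\|_{\mathbb Z}\le\ell^{-800}$. Apply Heilbronn's theorem to $\theta=\xi m_1^2$ with $\mathcal M=\ell^{600}$. The product of the two integers is some $m_0\le\ell^{1400}$ with

$$\|\xi m_0\|_{\mathbb Z}+\|\xi m_0^2\|_{\mathbb Z}\le C\ell^{-200}.$$

Take $j_0=2\mu m_0$ and $r=\pi(j_0+\frac14)$, where $\mu$ is an integer between $\ell^{80}$ and $2e^{\pi/\kappa}\ell^{80}$. For $0\le k\le\ell$,

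$$x_{j_0+k}-x_k=4\xi\,[4\mu^2m_0^2+(4k+1)\mu m_0]=O(\ell^{-40})\pmod4 .$$

As $\mu$ runs over its range, $\varphi(r)$ changes by more than $2\pi$, in steps $O(\ell^{-80})$. We choose $\mu$ so that $\varphi(r)$ equals the phase of the lemma, modulo $2\pi$, to this accuracy. For large $\ell$,

$$\ell^{80}\le r\le\ell^{1500}.$$

Let $w$ be the weight which equals $w_k$ at $x_{j_0+k}$, is linear in $\rho$ between these points, and vanishes outside the window.

For a real sequence $\psi$, take the coefficients $\alpha_1,\alpha_2$ at separatrix $j_0+k$. Evaluate (19) with $x'_k$ in place of $x_{j_0+k}$, obtaining amplitudes $z_k$ and $B(x_k')z_k$. They differ from $z^\mp_{j_0+k}$ by $O(\ell^{-8}\mathsf z_{j_0+k})$. Put

$$\mathcal Z=\max_ke^{w_k}\big(|z_k|+|B(x'_k)z_k|\big),\qquad\mathcal E=\max_ke^{w_k}|e_k| .$$

For $k<\ell$ we have $|B(x_k')z_k|\le|z_{k+1}|+|e_{k+1}|$. At both ends of the chain the amplitudes are $O(\|\psi\|)$. Thus (24) and (25) give

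$$\mathcal E\le C\ell^{-8}\mathcal Z+Cr\log r\,\|\mathcal J\psi\|_w,\qquad\mathcal Z\le C\ell^6(\mathcal E+\|\psi\|).$$

Eliminate $\mathcal E$ and sum the squares of (22) with their weights. Since $\log r\le C\log\ell$, for large $\ell$

$$\|\psi\|_w\le\ell^7\big(r\|\mathcal J\psi\|_w+\|\psi\|\big).$$

The matrix $\mathcal J$ is real, so this extends to complex $\psi$.

The factors $e^{\pm g}$ and the bracket in (16) are bounded, with bounded inverses, in both norms. The errors in (15) and (16) can be absorbed, because $\ell^7r\cdot r^{-11/10}\le1/\ell$. We arrive at

$$\|\phi\|_w\le C\ell^7r^{3/2}\|Z\phi\|_w+r^C\|\phi\|. \tag{29}$$

## IV. Suppression of diffusion via the separatrices

Let $U=U(2\pi)$, and let $\ell$ be large. We claim that for each $|\lambda|\le2$ there is a weight $w$ such that

$$\|\psi\|_w\le\ell^C\big(\|(U-\lambda)\psi\|_w+\|\psi\|\big)\quad\text{for all }\psi. \tag{30}$$

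This weight vanishes for $n\le\ell$ and satisfies $w(n_1)\ge c\ell$ at some $n_1\le\ell^{15001}$. In particular, a normalized QE state with eigenvalue $\lambda$ is exponentially small in $\ell$ near $n_1$.

Let $\phi(t)$ be the solution of (13) corresponding to $U(t)\psi$. The substitution is periodic, so $\|\phi(2\pi)-\lambda\phi(0)\|_w\le C\|(U-\lambda)\psi\|_w$. By (13),

$$\|\phi(t)-\phi(0)\|_w\le Cr^{-1/2}\|\phi(0)\|_w+r^C\|\psi\|,\qquad0\le t\le2\pi. \tag{31}$$

*Case $|\lambda-1|\le r^{-2}$.* Use the window and weight of Sec. III D. Integrating (13) over a period gives

$$\|Z\langle\phi\rangle\|_w\le C\|(U-\lambda)\psi\|_w+Cr^{-8/5}\|\phi(0)\|_w+r^C\|\psi\| .$$

Apply (29) to $\langle\phi\rangle$ and use (31). The terms containing $\|\phi(0)\|_w$ are absorbed, since $\ell^7r^{3/2-8/5}\le1/\ell$. This proves (30).

*Case $|\lambda-1|>r^{-2}$.* Use the window at radius $r^5$, with the weight $w=\max(0,\ell-|\rho-r^5-\ell|)$. Equation (31) at this radius gives

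$$|\lambda-1|\,\|\phi(0)\|_w\le C\|(U-\lambda)\psi\|_w+Cr^{-5/2}\|\phi(0)\|_w+r^C\|\psi\| .$$

This again implies (30).

Now let $\psi$ be normalized and supported in $n\le\ell$. For an integer $k\ge1$ and $|\lambda|=1+1/k$, put $u=(U-\lambda)^{-1}\psi$. Then $\|u\|\le k$, and (30) gives $\|u\|_w\le2k\ell^C$.

Let $\Pi_1=\mathbf 1_{N>n_1}$. Apply (11) to $\Pi_1U(1-\Pi_1)$ with the weight $w(\min(n,n_1))$, and to $(1-\Pi_1)U\Pi_1$ with the weight $w(\max(n,n_1))$. The result is

$$\|[U,\Pi_1]u\|\le Ce^{-w(n_1)}\|u\|_w .$$

Since $\Pi_1\psi=0$, we have $(U-\lambda)\Pi_1u=[U,\Pi_1]u$. Therefore

$$\|\mathbf 1_{N>\ell^{15001}}(U-\lambda)^{-1}\psi\|\le Ck^2e^{-c\ell}$$

on the whole circle $|\lambda|=1+1/k$. On this circle $|\lambda|^k\le e$, and

$$U^k=\frac1{2\pi i}\oint\lambda^k(\lambda-U)^{-1}d\lambda .$$

This proves (2) at the times $t=2\pi k$, with exponent 15001.

For the remaining fraction of a period, use (11) with the weight $\min(\sqrt n,\ell^{8000})$. It shows that the amplitude to pass from $n\le\ell^{15001}$ to $n>\ell^{16000}$ is $O(e^{-\ell})$. Hence (2) holds with $A=16000$. Bounded values of $\ell$ are covered by enlarging $C$.

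Finally, for a general normalized initial state, (2) gives

$$\|\mathbf 1_{N>\ell^A}\psi(t)\|\le C(1+t)^2e^{-c\ell}+\|\mathbf 1_{N>\ell}\psi(0)\| .$$

If all initial moments are finite, the last term decreases faster than any power of $\ell$. The levels below $[C\log(2+t)]^A$ contribute at most the right side of (3). The remaining levels contribute a bounded amount, as is seen by summing the square of this estimate against $(\ell+1)^{As}$. This proves (3) and the theorem. ∎

## V. Conclusion

The suppression of quantum diffusion seen numerically in [4] has been established in the long-time limit, for all $h$ and all nonzero amplitudes. The diffusion which recovers at large amplitude can therefore never give sustained power-law growth.

The mechanism is deterministic. The second-order term (14) makes every distant separatrix partly reflecting and adds the phase $-(\epsilon/2)\log r$ to each cell. This phase repeatedly passes through values at which a long chain of separatrices is opaque. Both effects are absent in the resonance approximation, however small $\epsilon$ is.

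Equation (20) also gives a prediction for electrons in a sound wave or for trapped ions. For $\epsilon\gg1$, the maximal transmission of a distant separatrix falls as $4e^{-\pi\epsilon/2}$, independently of $h$. This has the form of the exponential decrease in Fig. 7 of [4]. That figure concerns only the first five separatrices, so the comparison is qualitative.

The exponent $A$ is far from optimized, and the theorem gives no quantitative information about the first few cells. Whether the energy is in fact bounded for all parameters remains open.
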